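\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb C}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Nn}{\mathbb N}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ll}{\mathcal L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bB}{\mathbf B}
\newcommand{\bK}{\mathbf K}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Effective adjunction in bounded volume]{Effective adjunction for fibrations of bounded volume}
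\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the strong and the weak $\Gamma$-effective adjunction for lc pairs with real coefficients and arbitrary fibers, with a multiple that depends on the dimension, the coefficient set and an upper bound for the Iitaka volume. For fibrations of klt Calabi--Yau pairs no volume bound is needed. As an application, the log canonical models of good minimal lc pairs with rational DCC coefficients and fixed Iitaka volume are bounded.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We work over $\Cc$.

Let $f\colon (X,B)\to Z$ be an lc-trivial fibration. The canonical bundle formula gives
\[
K_X+B\sim_\Rr f^*(K_Z+B_Z+M_Z),
\]
where $B_Z$ records the singular fibers and $M_Z$ is the trace of the moduli b-divisor $\bM$. For rational coefficients, Prokhorov and Shokurov conjectured that a bounded multiple of $\bM$ is base-point free \cite[Conjecture 7.13.3]{PS09}. Li \cite{Li20} formulated a strong and a weak variant for real coefficients. In the strong one, a bounded multiple of $\bM$ should be $\Gamma$-base-point free, that is, a convex combination of base-point free b-divisors with weights in a fixed finite set $\Gamma$. His main theorem \cite[Theorem 5.1]{Li20} derives the weak variant for klt pairs from the conjecture of Prokhorov and Shokurov. Han, Liu and Xue \cite{HLX23} showed that this conjecture is equivalent to the strong variant, also for lc pairs. Both results are conditional.

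Two general facts are now available. The b-divisor $\bM$ is semi-ample \cite{BFMT25}, and a bounded multiple of it is b-Cartier \cite{OAI26a,HLS26}. They give no bound for a base-point free multiple. To our knowledge, such bounds have been obtained only by restricting the fibers, for instance to curves \cite{PS09}, to surfaces \cite{ABB23,EFG25}, or to threefolds when $f$ factors through an intermediate fibration (see \cite{FX26}).

In this paper we obtain the conclusion of Li's theorem, in its strong form, without assuming any conjecture and without restricting the fibers. Instead, we bound the size of the base. Fix $d=\dim X$ and a DCC set $I$ of real coefficients. Theorem \ref{thm: main} states that $m\bM$ is $\Gamma$-base-point free, with $\Gamma=\Gamma(d,I)$, in the following cases.

(1) $Z$ and $M_Z$ have degree at most $v$ on some birational model. Here $m=m(d,I,v)$.

(2) $(X,B)$ is lc and $f$ is its Iitaka fibration, of Iitaka volume at most $v$. Again $m=m(d,I,v)$. This is the setting of the applications in \cite{Li20}.

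(3) $(X,B)$ is a klt Calabi--Yau pair and $f$ is any contraction. Here $m=m(d,I)$, exactly as conjectured.

There are two main steps. First, a multiple of $\bM$ depending only on the dimension and the coefficients is Cartier on the \emph{ample model} of $\bM$ (Theorem \ref{thm: Cartier}). This strengthens the b-Cartier bound, and it involves no volume. As in \cite{BFMT25}, the proof combines Koll\'ar's sources with Ambro's isotriviality theorem. Its uniformity comes from the bound on pluricanonical characters in the recent preprints \cite{OAI26b,HLS26}, which we use as stated in Theorem \ref{thm: index}. Second, we pass from an ample Cartier divisor to a free one (Theorem \ref{thm: free}). The ample model can be worse than lc, so the usual effective base-point free theorems do not apply to it.

We do not remove the dependence on $v$ in (1) and (2), so we do not prove the conjectures in full.

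The paper is organized as follows. Section \ref{sec: prelim} contains conventions and known results, and Section \ref{sec: statement} states the main theorem. The two steps occupy Sections \ref{sec: Cartier} and \ref{sec: free}. They are combined in Section \ref{sec: proof}. Section \ref{sec: app} gives the weak variant and the boundedness of log canonical models.

\section{Preliminaries}\label{sec: prelim}

\subsection{Notation and conventions}

We follow \cite{Li20} for pairs and b-divisors. We write $B\in I$ if the nonzero coefficients of $B$ lie in $I$, and $B^h$ for the horizontal part of $B$. We abbreviate ``base-point free'' to ``free''. A b-divisor is free if it is the pullback of a free Cartier divisor on some model. It is \emph{$\Gamma$-free} if it equals $\sum r_j\mathbf D_j$ with $r_j\in\Gamma$, $\sum r_j=1$ and each $\mathbf D_j$ free.

If $D$ is nef and $H$ is a nef and big Cartier divisor on an $n$-fold, the Khovanskii--Teissier inequality gives
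\begin{equation}\label{eq: KT}
D^n\le (D\cdot H^{n-1})^n.
\end{equation}

A set of projective schemes with additional data (line bundles, subschemes, morphisms) is \emph{bounded} if its members are closed fibers of one such object over a base $S$ of finite type. To find an integer that works for all members, Noetherian induction allows us to assume that $S$ is integral and that the members are dense in $S$. We may also shrink $S$ and make finite base changes. Normalization, the cohomology of a given sheaf, and the freeness of a given line bundle then pass between the geometric generic fiber and the general closed fibers.

Let $P\to W$ be finite of degree $e$, where $W$ is a normal variety and $P$ is a disjoint union of normal varieties dominating $W$. Let $A$ be a line bundle on $W$. A section $\tau$ of its pullback has a norm $\Nm(\tau)\in H^0(W,A^e)$. Computing on a Galois closure gives
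\begin{equation}\label{eq: norm}
\Nm(\tau)(w)=\prod_{x\mapsto w}\tau(x)^{e_x},\qquad e_x\ge1,\quad \sum_{x\mapsto w} e_x=e.
\end{equation}
In particular, $A^e$ is free if the pullback of $A$ is free.

\subsection{Canonical bundle formula}\label{subsec: cbf}

An \emph{lc-trivial fibration} $f\colon(X,B)\to Z$ is a contraction of normal projective varieties such that $K_X+B\sim_\Rr f^*D$ for an $\Rr$-Cartier divisor $D$, and $(X,B)$ is lc, with $B\geq 0$, over the generic point of $Z$. We write $\bB$ for the discriminant b-divisor and $\bM=\overline D-\bK-\bB$ for the moduli b-divisor, which is defined up to $\Rr$-linear equivalence. Their traces on a model $Y$ are $B_Y$ and $M_Y$. If $(X,B)$ is lc (resp.\ klt), then so is $(Z,\bB)$. If moreover $B$ has coefficients in a DCC set, then so does $B_Z$, and the new set depends only on the old one and $\dim X$ (see \cite[\S2.2]{Li20}).

Suppose that $B^h$ is rational and that $q(K_X+B)\sim0$ on the generic fiber. Choose a generator $\phi$ of this trivial line bundle. Multiplying $\phi$ by the $q$-th power of a rational top form on $Z$ gives a rational $q$-canonical form $\psi$ on $X$. The divisor $\frac1q\di\psi+B$ is vertical, so it equals $f^*D$ for some $D$ \cite[Lemma 2.11]{Li20}. Let $\bM^\phi$ be the moduli b-divisor for this $D$. It is a $\Qq$-b-divisor, as one sees by replacing $B$ with $B-f^*D$. It depends only on $\phi$ and the crepant birational class of the generic fiber, and it commutes with generically finite base change \cite{Amb04,FG14}. Changing $\phi$ changes $q\bM^\phi$ by a principal divisor.

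For locally stable families see \cite[Chapters 2 and 4]{Kol23}. They are flat with reduced slc fibers, and they are preserved by base change. Over a smooth base, they are also preserved by the relative MMP and have zero discriminant.

\begin{lemma}\label{le: stable}
Let $\bM^\phi$ descend to a smooth projective model $Y$ of $Z$. There are a smooth projective variety $Z_1$ with an action of a finite group $G$, a $G$-invariant morphism $\pi\colon Z_1\to Y$ with $\Cc(Z_1)^G=\Cc(Z)$, and a locally stable family $f_1\colon(X_1,B_1)\to Z_1$ such that
\begin{enumerate}
\item the generic fiber of $f_1$ is crepant birational to the base change of that of $f$, and
\item $\Oo(q(K_{X_1/Z_1}+B_1))=f_1^*\Ll$ for a line bundle $\Ll$, and $\phi$ is a rational section of $\Ll$ with divisor $q\pi^*M_Y^\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a log resolution of the generic fiber, with the positive part of the crepant boundary. After an alteration of $Y$, it has a dlt locally stable model over a smooth base \cite{AK00,ALT18}. All lc centers of this model are horizontal, and its generic fiber has a good minimal model. By \cite[Theorem 1.1]{HX13}, there is a good minimal model over the base. Its log canonical divisor is semi-ample and has degree zero on every fiber, so it is $\Qq$-linearly trivial over the base. Pull this family back to an equivariant smooth model $Z_1$ of the Galois closure.

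The divisor of $\phi$ as a section of $q(K_{X_1/Z_1}+B_1)$ is integral and vertical, hence a pullback from $Z_1$. Since the fibers are reduced, it is the pullback of an integral divisor. This divisor is $q\pi^*M^\phi_Y$ because the discriminant of $f_1$ is zero.
\end{proof}

\subsection{A collection of relevant results}

\begin{theorem}[{\cite[Theorem 1.5]{BFMT25}}]\label{thm: semiample}
If $B^h$ is rational, then $\bM^\phi$ is semi-ample.
\end{theorem}

\begin{theorem}[{\cite[Corollary 1.5]{HLS26}, see also \cite{OAI26b}}]\label{thm: index}
Fix $d\in\Nn$.
\begin{enumerate}
\item For a finite set $I\subset\Qq$ there is $q$ such that $q(K_F+\Delta)\sim0$ for every projective lc pair $(F,\Delta)$ with $\dim F\le d$, $\Delta\in I$ and $K_F+\Delta\sim_\Qq0$.
\item For $q\in\Nn$ there is $\ell$ with the following property. If $(F,\Delta)$ is projective lc with $\dim F\le d$ and $q(K_F+\Delta)\sim0$, then every crepant birational self-map acts on $H^0(q(K_F+\Delta))$ by an $\ell$-th root of unity.
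\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorems 3.3 and 3.4]{HLX23}}]\label{thm: HLX}
Fix $d\in\Nn$ and $\mathbf a\in(0,1]^k$. There is a neighborhood $U$ of $\mathbf a$ in the smallest rational affine subspace containing $\mathbf a$ with the following property. Let $f\colon(X,B)\to Z$ be an lc-trivial fibration with $\dim X\le d$ and $B^h=\sum a_iB_i$, where the $B_i\ge0$ are Weil divisors. Then for $\mathbf u\in U$ there are lc-trivial fibrations $(X,B(\mathbf u))\to Z$ with $B(\mathbf u)^h=\sum u_iB_i$, whose moduli b-divisors depend affinely on $\mathbf u$ up to $\sim_\Rr$.

If instead $(X,B)$ is lc and $B=\sum a_iB_i$, the same holds with $B(\mathbf u)=\sum u_iB_i$, and the pairs $(X,B(\mathbf u))$ are lc.
\end{theorem}

\begin{theorem}[{\cite[Theorem 8.2]{BZ16}}]\label{thm: BZ}
Fix $n\in\Nn$ and a DCC set $J$. There is $b\in\Nn$ with the following property. Let $(Y,\Delta)$ be projective lc of dimension $n$ with $\Delta\in J$. Let $N_j$ be nef Cartier divisors and $\mu_j\in J$. If $K_Y+\Delta+\sum\mu_jN_j$ is big, then $|\lfloor b(K_Y+\Delta)\rfloor+\sum\lfloor b\mu_j\rfloor N_j|$ defines a birational map.
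\end{theorem}

\begin{theorem}\label{thm: CY}
Let $(Z,\Delta)$ be a projective klt pair with $K_Z+\Delta\sim_\Qq0$.
\begin{enumerate}
\item {\rm(\cite{MW21})} There is a finite quasi-\'etale cover $F\times F'\to Z$ with $F$ rationally connected, such that the pullback of $\Delta$ comes from a divisor $\Delta_F$ on $F$.
\item {\rm(\cite{Bir23})} If $Z$ is rationally connected and $(Z,\Delta)$ is $\epsilon$-lc, then $Z$ is isomorphic in codimension one to a member of a bounded family depending only on $\dim Z$ and $\epsilon$.
\end{enumerate}
\end{theorem}

We express Koll\'ar's sources in terms of forms. Fix $d$ and an even integer $q$. Consider the pairs $(S,\theta)$ where $S$ is a normal projective variety of dimension at most $d$ and $\theta$ is a rational $q$-canonical form such that $(S,-\frac1q\di\theta)$ is klt. Let $\mathcal S$ be the set of such pairs modulo birational maps preserving the forms. The group $\Cc^*$ acts on $\mathcal S$ by scaling $\theta$.

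\begin{theorem}[{\cite[Theorems 4.40, 4.45 and Proposition 4.69]{Kol13}}]\label{thm: source}
Let $(V,\Delta)$ be lc, let $V\to C$ be a contraction of relative dimension at most $d$ onto a point or a smooth curve, and let $c\in C$. If $C$ is a curve, assume that $V_c\le\lfloor\Delta\rfloor$. Let $\theta$ generate $\Oo(q(K_V+\Delta))$ near $V_c$. On a dlt modification, choose a minimal lc center $S$ over $c$, where the whole space counts as an lc center. Then
\[
\src(V,\theta,c):=[S,\Res\theta]\in\mathcal S
\]
is independent of the choices. It is invariant under birational maps over $C$ that preserve $\theta$.
\end{theorem}

Let $E$ be an lc center meeting $V_c$, at whose generic point $(V,\Delta)$ is snc. We can choose a dlt modification that is an isomorphism at this point. This gives
\begin{equation}\label{eq: adjunction}
\src(V,\theta,c)=\src(\widetilde E,\Res\theta,c'),
\end{equation}
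where $\widetilde E$ is the normalization and $c'$ is any point over $c$ in the Stein factorization of $\widetilde E\to C$.

\section{$\Gamma$-effective adjunction}\label{sec: statement}

For projective lc pairs with DCC coefficients, Li's conjecture reads as follows.

\begin{conjecture}[{\cite[Conjecture 3.5]{Li20}}]\label{conj}
Fix $d\in\Nn$ and a DCC set $I\subset(0,1]$. There are $m\in\Nn$, a finite set $\Gamma\subset(0,1]$ and a DCC set $J\subset(0,1]$ such that the following holds for every lc-trivial fibration with $(X,B)$ lc (resp.\ klt), $\dim X=d$ and $B\in I$.
\begin{enumerate}
\item {\rm(Strong)} $m\bM$ is $\Gamma$-free.
\item {\rm(Weak)} $\bB+\bM\sim_\Rr\widetilde{\bB}+\widetilde{\bM}$, where $m\widetilde{\bM}$ is $\Gamma$-free, $\widetilde B_Z\in J$, and $(Z,\widetilde{\bB})$ is lc (resp.\ klt).
\end{enumerate}
\end{conjecture}

\begin{definition}
An lc-trivial fibration has \emph{height at most $v$} if there are a smooth projective model $Y$ of $Z$ to which $\bM$ descends and a free divisor $H$ on $Y$ defining a birational morphism, such that $(H+M_Y)^{\dim Z}\le v$.
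\end{definition}

For example, if $Z\subset\mathbb P^N$ has dimension $n$, then the height is at most $(\deg Z+\deg M_Z)^n$ by \eqref{eq: KT}.

\begin{theorem}\label{thm: main}
Fix $d\in\Nn$ and a DCC set $I\subset(0,1]$. There is a finite set $\Gamma=\Gamma(d,I)\subset(0,1]$, and for each $v>0$ there is an integer $m=m(d,I,v)$, with the following property. Let $f\colon(X,B)\to Z$ be an lc-trivial fibration with $\dim X\le d$ that satisfies one of these conditions:
\begin{enumerate}
\item $B^h\in I$ and $f$ has height at most $v$;
\item $(X,B)$ is lc, $B\in I$, and $K_X+B\sim_\Rr f^*D$ with $0<\vol(D)\le v$;
\item $(X,B)$ is klt, $B\in I$, and $K_X+B\equiv0$.
\end{enumerate}
Then $m\bM$ is $\Gamma$-free for a suitable choice of $\bM$ in its $\Rr$-linear equivalence class. In case {\rm(3)}, $m$ depends only on $d$ and $I$. If $I\subset\Qq$, one can take $\Gamma=\{1\}$ and $\bM=\bM^\phi$, where $\phi$ has degree $q=q(d,I)$.
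\end{theorem}

\section{The Cartier index on the ample model}\label{sec: Cartier}

\begin{theorem}\label{thm: Cartier}
Fix $d\in\Nn$ and a finite set $I\subset(0,1]\cap\Qq$. Take an even $q$ and then $\ell$ as in Theorem \ref{thm: index}, and put $p=q\ell$. Let $f\colon(X,B)\to Z$ be an lc-trivial fibration of relative dimension at most $d$ with $B^h\in I$. Let $\bM=\bM^\phi$ descend to a smooth projective model $Y$, and let $g\colon Y\to W$ be the contraction defined by $M_Y$. Then
\[
pM_Y\sim g^*A
\]
for an ample Cartier divisor $A$ on $W$.
\end{theorem}

\begin{proof}
We use the notation of Lemma \ref{le: stable}. The line bundle $\Ll$ is semi-ample by Theorem \ref{thm: semiample}. It has a $G$-linearization for which $\phi$ is invariant. Let $\Ll^\times$ be the complement of the zero section. We will construct a $\Cc^*$-equivariant map of sets $\sigma\colon\Ll^\times\to\mathcal S$ that factors through the cone over $W$.

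\medskip

\noindent Step 1. A point $\theta\in\Ll^\times$ over $z\in Z_1$ generates the $q$-th log pluricanonical sheaf of the slc fiber $X_{1,z}$. Choose a component $E$ of this fiber, and let $\sigma(\theta)$ be the source of $(\widetilde E,\theta|_E)$.

Let $(C,c)\to(Z_1,z)$ be a pointed smooth curve with local parameter $t$. Extend $\theta$ to a local generator $\tilde\theta$ of the pullback of $\Ll$. Let $V$ be the component of the normalization of $X_1\times_{Z_1}C$ that contains the generic point of $E$. By \eqref{eq: adjunction},
\begin{equation}\label{eq: curve}
\sigma(\theta)=\src\bigl(V,\tilde\theta\otimes(dt/t)^{q},c'\bigr),
\end{equation}
where $c'$ is the point under $E$ in the Stein factorization of $V\to C$. This factorization is \'etale over $C$, because the fibers are reduced. If $C$ passes through a general point of $Z_1$, then $V=X_1\times_{Z_1}C$ and $c'=c$. So $\sigma(\theta)$ does not depend on $E$. Clearly $\sigma$ is $\Cc^*$-equivariant.

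The map $\sigma$ is also $G$-invariant. Indeed, take $\gamma\in G$ and a curve $C$ through $z$ and a general point. The pullbacks of $X_1$ along $C\to Z_1$ and along its composite with $\gamma$ are birational over $C$, by a map preserving $\phi$. Write $\tilde\theta=u\phi$ with $u\in\Cc(C)$. In the second family, $u\phi$ extends $\gamma\theta$. Hence $\sigma(\gamma\theta)=\sigma(\theta)$ by \eqref{eq: curve} and Theorem \ref{thm: source}.

\medskip

\noindent Step 2. We show that $\sigma$ is constant along every morphism $C\to\Ll^\times$ from a smooth projective curve. Such a morphism gives a locally stable family over $C$, together with a global generator $\tilde\theta$ of its $q$-th relative log pluricanonical sheaf. Take a component of the normalization, then a dlt modification, and then a minimal lc center $S$. Local stability is preserved at each stage. After an \'etale base change, we obtain a locally stable family $(S,\Delta_S)\to C$ with connected fibers and klt generic fiber. The residue $\theta_S$ of $\tilde\theta$ generates $\Oo(q(K_{S/C}+\Delta_S))$. By \eqref{eq: adjunction} and \eqref{eq: curve}, the value of $\sigma$ at $c$ is $\src(S,\theta_S\otimes(dt/t)^q,c)$.

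The moduli part of this family is zero. By \cite[Theorem 3.3]{Amb05}, after a finite base change the family is isomorphic to a product $(F,\Delta_F)\times C$ over a dense open subset of $C$. Write $\theta_S=u\theta_F$, where $u\in\Cc(C)$ and $\theta_F$ generates $\Oo(q(K_F+\Delta_F))$. Computed on $S$, the b-divisor $\bM^{\theta_S}$ is zero. Computed on the product, it is $\frac1q\di u$. Thus $u$ is constant. By Theorem \ref{thm: source}, the value of $\sigma$ at every point of $C$ is $[F,u\theta_F]$.

\medskip

\noindent Step 3. Put $R_1=\bigoplus_{k\ge0}H^0(Z_1,\Ll^k)$ and
\[
R=R_1^G=\bigoplus_{k\ge0}H^0(Y,\lfloor kqM_Y\rfloor),
\]
so that $W=\Proj R$. Identify $\Ll^\times$ with $(\Ll^{-1})^\times$. Since $\Ll$ is semi-ample, the morphism $\Ll^\times\to\Spec R_1\setminus\{0\}$ is projective and surjective, with connected fibers. By Steps 1 and 2, $\sigma$ factors through $\Spec R\setminus\{0\}$.

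By Theorem \ref{thm: index}(2), every stabilizer of $\Cc^*$ on $\mathcal S$ consists of $\ell$-th roots of unity. So the same is true on $\Spec R\setminus\{0\}$. The stabilizer over $w\in W$ has order equal to the greatest common divisor of the degrees of the homogeneous elements of $R$ that do not vanish at $w$. Hence there are two such elements $s,s'$ with $\deg s-\deg s'=\ell$. Their quotient trivializes $pM_Y$ over a neighborhood of $w$. Therefore $pM_Y$ is the pullback of a line bundle on $W$, and this line bundle is ample.
\end{proof}

\section{Uniform base-point freeness}\label{sec: free}

\begin{theorem}\label{thm: free}
Fix $n\in\Nn$ and $v>0$. There is $m\in\Nn$ with the following property. Let $g\colon Y\to W$ be a surjective morphism from a smooth projective $n$-fold to a normal projective variety, and let $A$ be an ample Cartier divisor on $W$. Suppose that $Y$ has a free divisor $H$ defining a birational morphism, with $(H+g^*A)^n\le v$. Then $mA$ is free.
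\end{theorem}

This is a statement of Matsusaka type, in the spirit of \cite{KM83,Kol85}. We first make $g$ a morphism on a bounded model of $Y$. We then work in a bounded family.

\subsection{A bounded model}

\begin{proposition}\label{prop: model}
In Theorem \ref{thm: free}, we can replace $Y$ by a smooth birational model, still mapping to $W$, such that $(Y,g^*A)$ belongs to a bounded set depending only on $n$ and $v$.
\end{proposition}

\begin{proof}
Put $L=g^*A$ and $N=H+L$. Let $Y_H$ be the normalization of the image of the morphism defined by $|H|$. Let $Q_H$ be the normalization of the image of $Y$ in $Y_H\times W$. Then $N$ comes from an ample Cartier divisor on $Q_H$. Let $e(H)$ be the largest dimension of a fiber of $Q_H\to Y_H$. We may pass to higher models of $Y$ at any time. Assuming $e(H)>0$, we will find a new $H'$ such that $e(H')<e(H)$ and $(H'+L)^n$ is bounded.

Let $T$ be a component of a fiber with $\dim T=e(H)$, and let $x\in T$ be very general. Every curve $C\subset Q_H$ through $x$ satisfies
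\[
nN\cdot C\ge\operatorname{mult}_xC.
\]
If $C$ is not contracted in $Y_H$, this follows by intersecting $C$ with a member of $|H|$ through $x$. Otherwise $C\subset T$, and it follows from the bound $1/\dim T$ for Seshadri constants at very general points \cite[Theorem 1]{EKL95}.

Take two such points $x,y\in T$ and put $\mathfrak a=\mathfrak m_x\mathfrak m_y$. Write $\mu\colon Y\to Q_H$ and assume that $\mathfrak a\Oo_Y=\Oo_Y(-E)$. Then $2nN-E$ is nef. Put
\[
k=2n^2+1,\qquad \omega=\mu_*\omega_Y,\qquad \omega'=\mu_*\omega_Y(-nE).
\]
Kawamata--Viehweg vanishing gives $H^1(Q_H,\omega'(kN))=0$. Moreover $\omega'\subset\mathfrak a\omega$, by the proof of Skoda's theorem \cite[\S9.6]{Laz04}. Indeed, locally $\mathfrak a$ has a reduction with $n$ generators. The resulting Koszul complex resolves $\omega_Y(-nE)$ by sums of the sheaves $\omega_Y(-jE)$ with $0\le j<n$, and these have no higher direct images. As $\omega/\omega'$ is supported on $\{x,y\}$, the map
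\begin{equation}\label{eq: two points}
H^0(Y,K_Y+kN)\longrightarrow\omega(kN)\otimes\bigl(\Cc(x)\oplus\Cc(y)\bigr)
\end{equation}
is surjective.

Let $H_1$ be the moving part of $|K_Y+kN|$, which we may assume free. By \eqref{eq: two points}, $\Oo(H_1)$ is a quotient of $\mu^*\omega(kN)$ over $x$ and $y$. So $|H_1|$ separates every point over $x$ from every point over $y$.

Put $H'=H+H_1$. A fiber of $Q_{H'}\to Y_{H'}$ maps finitely to $W$, and so it maps finitely into a fiber of $Q_H\to Y_H$. If it had dimension $e(H)$, its image would contain some $T$ as above. It would then contain points over both $x$ and $y$. This is impossible, because the morphism defined by $|H_1|$ factors through $Y_{H'}$. Thus $e(H')<e(H)$.

The curve cut out by $n-1$ general members of $|H|$ is birational to a curve of degree at most $v$. By adjunction, $K_Y\cdot H^{n-1}\le v^2$. Hence $(H'+L)\cdot H^{n-1}\le v^2+(k+1)v$, and $(H'+L)^n$ is bounded by \eqref{eq: KT}.

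After at most $n$ steps we have $e(H)=0$. Then $Q_H=Y_H$ is the normalization of a variety of bounded degree, and it maps to $W$. Resolve these varieties in a bounded family. On the resolutions, $L$ is a nef line bundle of bounded degree. Such line bundles are bounded, by the Hodge index theorem and the fact that $\operatorname{Pic}^\tau$ is of finite type.
\end{proof}

\subsection{Freeness in bounded families}

The next lemma will be used to pass through nilpotent thickenings.

\begin{lemma}\label{le: derivation}
Let $S$ be an affine variety with function field $K$. Let $R$ be a finitely generated $\Oo(S)$-algebra, $N$ a finite $R$-module, and $\delta\colon R\to N$ an $\Oo(S)$-derivation. If $R_s$ is integral over $\ker\delta_s$ for a dense set of closed points $s$, then $R_K$ is integral over $\ker\delta_K$.
\end{lemma}

\begin{proof}
We work over $K$ and omit the subscript. By generic freeness, an exact sequence of finite modules over a finitely generated algebra stays exact at general $s$. Choose a radical ideal $J$ with $J^jN=0$. We use induction on $(\dim R/J,j)$, the case $N=0$ being trivial.

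Suppose that $j=1$. Then $\delta|_J$ is $R$-linear, so $N_1=\delta(J)$ is a submodule. We obtain a derivation $\bar\delta\colon R/J\to N/N_1$. Let $N_2$ be the submodule generated by its image. For general $s$ in the dense set, $(R/J)_s$ is reduced and integral over $\ker\bar\delta_s$. In characteristic zero, this forces $\bar\delta_s$ to vanish at the generic points. Hence $\dim\operatorname{Supp}N_2<\dim R/J$. By induction applied to $R\to N_2$, the ring $R$ is integral over $\delta^{-1}(N_1)=J+\ker\delta$. This ring is integral over $\ker\delta$, since $J^2\subset\ker\delta$.

Suppose that $j>1$. By the previous case, $R$ is finite over $R'=\delta^{-1}(JN)$, so $R'$ is finitely generated. The sequence $0\to R'\to R\to N/JN$ is an exact sequence of finite $R'$-modules. Hence $\ker\delta_s\subset R'_s\subset R_s$ for general $s$, and $\delta\colon R'\to JN$ satisfies the hypothesis. Its target is killed by $(J\cap R')^{j-1}$. By induction, $R'$ is integral over $\ker\delta$.
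\end{proof}

Let $T$ be a projective scheme with a line bundle $L$. Call $(T,L)$ \emph{good} if $L\simeq g^*A$ for a morphism $g\colon T\to W$ to a projective scheme and an ample line bundle $A$. We always take $g_*\Oo_T=\Oo_W$, and we put $\nu(T)=\dim W$. Pullbacks of good pairs are good.

\begin{proposition}\label{prop: family}
For a bounded set of good pairs $(T,L)$, there is $m\in\Nn$ such that $L^m$ is free for every member.
\end{proposition}

Semi-ampleness alone would not suffice, as torsion line bundles on an elliptic curve show. This is why Theorem \ref{thm: Cartier} is needed.

\begin{proof}
We may assume that $\nu=\nu(T)$ is constant, and we use induction on $\nu$. If $\nu=0$, then $L$ is trivial. Let $\nu>0$.

\medskip

\noindent Step 1. Suppose that $T$ is normal. We may assume that it is irreducible. A general complete intersection $T'\subset T$ of dimension $\nu$ is normal. It maps onto $W$ with degree at most $L^\nu\cdot T'$. By \eqref{eq: norm}, we may replace $T$ by $T'$, so that $L$ is nef and big.

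We now reduce to a divisor, as in \cite{Kee99}. On the geometric generic fiber, write $aL\sim H+E$ with $H$ very ample and $E\geq0$. By Fujita vanishing, there is $j>0$ such that $H^1(mL-jE)=0$ for all $m\ge ja$. Since $\nu(jE)<\nu$, the induction hypothesis shows that $L|_{jE}$ is semi-ample. So for sufficiently divisible $m$, the system $|mL|$ has no base point on $E$. It has none outside $E$ either.

\medskip

\noindent Step 2. Suppose that $T$ is seminormal, with normalization $\widetilde T$. Thus a regular function on $\widetilde T$ descends to $T$ as soon as it is constant on the fibers. Let
\[
\widetilde T\xrightarrow{\ h\ }P\longrightarrow W
\]
be the Stein factorization. By Step 1, after replacing $L$ by a bounded power, the morphism $h$ and the induced ample line bundle $L$ on $P$ are bounded. It suffices to produce sections on $P$ that are constant on the fibers over $W$.

Let $P'$ be the union of the $\nu$-dimensional components of $P$. Let $W'$ be the normalization of the union of the $\nu$-dimensional components of $W$. The degree of $P'\to W'$ over each component is at most $L^\nu\cdot P'$. Raising the norms to suitable powers, we may assume that \eqref{eq: norm} holds for $P'\to W'$ with one bounded $e$.

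Since $g$ has connected fibers, the equivalence relation defined by $P\to W$ is generated by the image of $\widetilde T\times_T\widetilde T$ in $P\times P$. Call a component of $\widetilde T\times_T\widetilde T$ \emph{small} if its image in $W$ has dimension less than $\nu$. On every other component the two maps to $W'$ agree, because they agree generically. Let $P_0\subset P$ be the union of the projections of the small components. It is bounded, has dimension less than $\nu$, and contains $P\setminus P'$.

Choose a section $s$ of a bounded power of $L$ on $P$ that vanishes on $P_0$ but on no component of $P'$. Define the reduced closed subscheme
\[
\Sigma=(P\setminus P')\cup\{\Nm(s)=0\}\subset P.
\]
It is bounded and has dimension less than $\nu$. If $x\notin\Sigma$, then the fiber of $P'\to W'$ through $x$ misses $P_0$. It is therefore closed under the generating relations, so it is a whole fiber of $P\to W$. In particular, $\Sigma$ is the preimage of a closed subset $V\subset W$.

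Let $J$ be the ideal of $\Sigma$. By the theorem on formal functions, for large $j$ the image of
\[
h_*(\Oo_{\widetilde T}/J^j\Oo_{\widetilde T})\longrightarrow h_*(\Oo_{\widetilde T}/J\Oo_{\widetilde T})
\]
is $\Oo_\Sigma$. As $h$ and $\Sigma$ are bounded, we can take $j$ bounded. Let $T'\subset T$ be the scheme-theoretic image of the subscheme defined by $J^j\Oo_{\widetilde T}$. It is bounded and has support $g^{-1}(V)$, so $\nu(T')<\nu$. By the induction hypothesis and Serre's theorems, there is a bounded $k$ such that $L^k|_{T'}$ is free, $J\otimes L^k$ is globally generated, and $H^1(P,J\otimes L^k)=0$.

Fix $w\in W$. If $w\in V$, choose $\tau_0\in H^0(T',L^k)$ not vanishing over $w$. Otherwise put $\tau_0=0$. By the choice of $j$, the section $\tau_0$ induces a section on $\Sigma$. This section is constant on the fibers over $V$, since $g$ has connected fibers. Extend it to $\tau\in H^0(P,L^k)$. In both cases we can arrange that $\tau$ vanishes at no point over $w$.

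Now take $\Nm(\tau)$ on $P'$ and $\tau^e$ on $P\setminus P'$. By \eqref{eq: norm}, this section of $L^{ke}$ has the same values as $\tau_0^e$ over $V$. It is also constant on the fibers over $W\setminus V$, because they are fibers over $W'$. Hence it descends to $T$, and it does not vanish over $w$. Thus $L^{ke}$ is free.

\medskip

\noindent Step 3. In the general case, we work on the geometric generic fiber. Call a finite morphism $T'\to T$ \emph{elementary} if it is of one of the following types:
\begin{enumerate}
\item[(i)] a closed embedding defined by an ideal $\mathcal N$ of square zero;
\item[(ii)] a homeomorphism such that $\Oo_T$ is the kernel of a derivation from $\Oo_{T'}$ to a coherent $\Oo_{T'}$-module $\mathcal N$.
\end{enumerate}
The morphism to $T$ from the seminormalization of $T_{\rm red}$ is a composite of elementary morphisms. This is clear for $T_{\rm red}\to T$. Next, let $\mathcal A\subset\mathcal B$ be the structure sheaves of a finite bijection of reduced schemes. Let $J\subset\mathcal B$ be the radical of the conductor, so that $J^j\subset\mathcal A$ for large $j$. For $j\ge1$ the quotient map
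\[
\mathcal A+J^j\longrightarrow(\mathcal A+J^j)/(\mathcal A+J^{j+1})
\]
is a derivation, where $J^j$ acts by zero on the target. The remaining inclusion $\mathcal A+J\subset\mathcal B$ is the preimage of $\mathcal A/(\mathcal A\cap J)\subset\mathcal B/J$. The latter is a finite bijection of reduced schemes of smaller dimension, so induction applies.

The descent property used in Step 2 spreads out to general fibers. So $L$ is semi-ample on the seminormalization. It remains to show that semi-ampleness descends along an elementary morphism $T'\to T$ whose target has a dense set of good specializations.

We may assume that $L$ is free on $T'$. Put $R=\bigoplus_{k\ge0}H^0(T',L^k)$. The image in $R$ of the section ring of $T$ is the kernel of a graded derivation
\[
\delta\colon R\longrightarrow\bigoplus_{k\ge0}H^i(T',\mathcal N\otimes L^k).
\]
For type (i), $i=1$ and $\delta$ is the connecting map. For type (ii), $i=0$. Since $L$ is free on $T'$, the ring $R$ is finitely generated and all these cohomology modules are finite over it. By generic freeness, they commute with general specialization.

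At a good specialization, $L_s$ is semi-ample on $T_s$, so $R_s$ is integral over $\ker\delta_s$. By Lemma \ref{le: derivation}, $R$ is integral over $\ker\delta$. Therefore the homogeneous elements of positive degree in $\ker\delta$ have no common zero on $T'$, and $L$ is semi-ample on $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: free}]
By Propositions \ref{prop: model} and \ref{prop: family}, a bounded multiple of $g^*A$ is free. Put $\nu=\dim W$. The finite part of the Stein factorization of $g$ has degree at most $(g^*A)^\nu\cdot H^{n-\nu}\le v$. We conclude by \eqref{eq: norm}.
\end{proof}

\section{Proof of the main theorem}\label{sec: proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We may assume that $n=\dim Z>0$. By the ACC for numerically trivial pairs \cite[Theorem 1.5]{HMX14}, the coefficients of $B^h$ lie in a finite set $\{a_1,\dots,a_k\}$ depending only on $d$ and $I$. Take $U$ from Theorem \ref{thm: HLX}. Write $\mathbf a=\sum r_j\mathbf u_j$ with $r_j>0$ and $\sum r_j=1$, where the $\mathbf u_j\in U$ are rational points close to $\mathbf a$. Put $\Gamma=\{r_j\}$. We can then choose
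\[
\bM=\sum r_j\bM_j,
\]
where $\bM_j$ is the moduli b-divisor of $(X,B(\mathbf u_j))\to Z$, normalized as in Section \ref{subsec: cbf}. If $I\subset\Qq$, there is only one term. By Theorem \ref{thm: Cartier}, there is $p=p(d,I)$ such that each $p\bM_j$ is the pullback of an ample Cartier divisor. It suffices to show that a bounded multiple of each $\bM_j$ is free.

\medskip

\noindent Case (1). Take $(Y,H)$ as in the definition of the height, such that all the $\bM_j$ descend to $Y$. As they are nef,
\[
(H+pM_{j,Y})^n\le(p/r_j)^n(H+M_Y)^n\le(p/r_j)^nv.
\]
So Theorem \ref{thm: free} applies.

\medskip

\noindent Case (2). We bound the height. Let $Y\to Z$ be a log resolution of $(Z,B_Z)$ to which the $\bM_j$ descend. Let $\Delta$ be the strict transform of $B_Z$ plus the reduced exceptional divisor, and put $P=K_Y+\Delta+M_Y$. Up to $\sim_\Rr$, the divisor $P$ is the pullback of $D$ plus an effective exceptional divisor. Hence $0<\vol(P)\le v$.

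The coefficients of $\Delta$ and the numbers $r_j/p$ lie in a fixed DCC set. Apply Theorem \ref{thm: BZ} and pass to a higher model. We get $b=b(d,I)$ and a free divisor $H$ defining a birational morphism, such that $bP-H$ is pseudo-effective. For $i\ge1$, the number $h^0(K_Y+iH)$ is a polynomial of degree $n$ in $i$, by Kawamata--Viehweg vanishing. So $|K_Y+(n+1)H|\neq\emptyset$. Since
\[
H+M_Y=P+(n+2)H-\Delta-\bigl(K_Y+(n+1)H\bigr),
\]
we obtain $(H+M_Y)^n\le(1+(n+2)b)^nv$. Now apply Case (1).

\medskip

\noindent Case (3). Here all coefficients of $B$ lie in a fixed finite set, again by \cite[Theorem 1.5]{HMX14}. We make the above decomposition using the last part of Theorem \ref{thm: HLX}. The condition $K_X+B(\mathbf u)\equiv0$ defines a rational affine subspace, so it holds on $U$. The pairs $(X,B(\mathbf u))$ are klt near $\mathbf a$, uniformly, by convexity. Thus we may assume that $B$ has coefficients in a fixed finite rational set.

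By Theorem \ref{thm: index}(1), $q(K_X+B)\sim0$. So we can choose $\phi$ such that $\bK+\bB+\bM=0$. Write $pM_Y\sim g^*A$ as in Theorem \ref{thm: Cartier}, on a model $Y\to Z$ where $B_Y$ has snc support. The coefficients of $B_Y$ are less than $1$ and lie in $\frac1p\mathbb Z$.

Take any $k$ such that $kA$ is very ample, and a general $E\in|kg^*A|$. Put $\Delta=B_Z+\frac1{kp}E_Z$, where $E_Z$ is the pushforward of $E$. Then $K_Z+\Delta\sim_\Qq0$, and its pullback is $K_Y+B_Y+\frac1{kp}E$. So $(Z,\Delta)$ is $\frac1p$-lc.

Let $F\times F'\to Z$ be the cover in Theorem \ref{thm: CY}(1). Then $(F,\Delta_F)$ is $\frac1p$-lc and $K_F+\Delta_F\sim_\Qq0$. The pullback of $E_Z$ comes from a divisor $E_F\le kp\Delta_F$ on $F$. The map $F\times F'\dashrightarrow W$ is defined by a subsystem of the pullback of $|E_F|$. Hence it factors through a dominant map $F\dashrightarrow W$.

Put $r=\dim F$. If $r=0$, then $W$ is a point and we are done. By Theorem \ref{thm: CY}(2), after an isomorphism in codimension one, $F$ has a very ample divisor $H$ such that $H^r$ and $-K_F\cdot H^{r-1}$ are bounded. On a resolution $g'$ of $F\dashrightarrow W$ we have
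\[
g'^*A\cdot H^{r-1}\le\tfrac1kE_F\cdot H^{r-1}\le-pK_F\cdot H^{r-1}.
\]
By \eqref{eq: KT}, $(H+g'^*A)^r$ is bounded in terms of $d$ and $I$. Theorem \ref{thm: free}, applied to $g'$, shows that a bounded multiple of $A$ is free.
\end{proof}

\section{Applications}\label{sec: app}

The base can now be given the structure of an ordinary pair with DCC coefficients.

\begin{corollary}\label{cor: weak}
In Theorem \ref{thm: main}, assume that $(X,B)$ is lc (resp.\ klt) with $B\in I$. Then both parts of Conjecture \ref{conj} hold for $f$, with $m$ and $J$ allowed to depend on $v$ in cases {\rm(1)} and {\rm(2)}. Moreover, there is an lc (resp.\ klt) pair $(Z,\Delta)$ with $\Delta\in J$ and
\[
K_X+B\sim_\Rr f^*(K_Z+\Delta).
\]
\end{corollary}

\begin{proof}
For the weak part, take $\widetilde{\bB}=\bB$ and $\widetilde{\bM}=\bM$. For the last claim, we may assume $m\ge2$. Write $m\bM=\sum r_j\mathbf D_j$ with $\mathbf D_j$ free. On a sufficiently high model $Y$, choose general members $E_j\in|D_{j,Y}|$. Then $(Y,B_Y+\sum\frac{r_j}mE_j)$ is log smooth and sub-lc (resp.\ sub-klt). Its log canonical divisor is $\Rr$-linearly trivial over $Z$. Let $\Delta$ be the pushforward of its boundary, and add the numbers $r_j/m$ to $J$.
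\end{proof}

Li deduced the boundedness of log canonical models of klt pairs from his conjecture and the existence of good minimal models \cite[Section 6]{Li20}. We obtain this boundedness for lc pairs with rational coefficients. It does not follow from the generalized pair structure on the base alone, because generalized lc models of fixed volume can be unbounded \cite{BH22}.

\begin{corollary}
Fix $d\in\Nn$, $v>0$ and a DCC set $I\subset(0,1]\cap\Qq$. There is $m\in\Nn$ with the following property. Let $(X,B)$ be a projective lc pair of dimension $d$ with $B\in I$, such that $K_X+B$ is semi-ample of Iitaka volume $v$. Let $f\colon X\to Z$ be its log canonical model. Then $m(K_X+B)$ is linearly equivalent to the pullback of a very ample divisor on $Z$. In particular, $|m(K_X+B)|$ is free and $Z$ belongs to a bounded family.
\end{corollary}

\begin{proof}
With the normalization of Section \ref{subsec: cbf}, we have $q(K_X+B)\sim qf^*D$, where $D=K_Z+B_Z+M^\phi_Z$ is an ample $\Qq$-divisor of volume $v$. By Theorem \ref{thm: main}, $m_1\bM^\phi$ is free for a bounded $m_1$. The proof of Corollary \ref{cor: weak} gives an lc pair $(Z,\Delta)$ with $m_1(K_Z+\Delta)\sim m_1D$ and with coefficients in a fixed rational DCC set. By \cite[Theorem 1.1]{HMX18}, these stable pairs are bounded, and $m_2(K_Z+\Delta)$ is very ample for a bounded $m_2$. Take $m=qm_1m_2$.
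\end{proof}

\end{document}
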